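# The optimal Sobolev–Kantorovich inequality under nonnegative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev, Shaposhnikov and Wang proved a Sobolev–Kantorovich inequality under $CD(0,\infty)$ with a factor $\log^{1/3}$. They asked for the optimal exponent, which they located in $[1/3,2/3]$. We show that it is $2/3$. More generally, for all $p,q\in[1,\infty]$, not both infinite, we determine up to a constant the largest function of a density $f$ that is controlled by $\|\nabla f\|_q\,W_p(f\mu,\mu)$. The inequality needs no truncation of $f$, includes the endpoint $q=1$, and is uniform in the dimension parameter $N\in[1,\infty]$. Its constant has the optimal order in $p$ and $q$.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold with distance $d$ and a probability measure $\mu=e^{-V}\mathrm{vol}$, where $V\in C^2$. We write $\|h\|_s=(\int|h|^s\,d\mu)^{1/s}$, also for $s<1$. A *density* is a nonnegative $f\in W^{1,1}_{\rm loc}(M)$ with $\int f\,d\mu=1$. For $p\in[1,\infty]$, $W_p$ is the infimum of $\|d\|_{L^p(\pi)}$ over couplings $\pi$. The condition $CD(K,N)$ is the Bakry–Émery curvature-dimension condition. Throughout, $p,q\in[1,\infty]$ are not both infinite, and
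$$\frac1s=\frac1p+\frac1q,\qquad\text{so that } s\in[1/2,\infty).$$

### Previous results

Extending an inequality of Cinti and Otto [3] on the torus, Ledoux [8] proved under $CD(0,N)$, for finite $N,p,q$, that
$$\|(f-C)_+\|_{s\theta}^{\theta}\le C\|\nabla f\|_qW_p(f\mu,\mu),\qquad \theta=1+\tfrac1p+\tfrac1N,\quad C=C(p,q,N). \tag{1}$$
He also treated $N=\infty$ for $p=2$ and $1<q\le2$.

To my knowledge, the best results under $CD(0,\infty)$ are those of Bogachev, Shaposhnikov and Wang [2]. Their main theorem states that, for $1<q<\infty$ and $r=3q/(q+2)$,
$$\big\|(f-C)_+\big(1+\log^{\alpha}(1+(f-C)_+)\big)\big\|_r^{3/2}\le C\|\nabla f\|_qW_2(f\mu,\mu) \tag{2}$$
with $\alpha=1/3$ and $C=C(q)$. They show that (2) fails for $\alpha>2/3$, and for $q=1$ they obtain a weak-type version. For $p=1$ and $q>1$ they prove (1) with $N=\infty$, without a logarithm. They also prove $\|f-1\|_1^2\le2\|\nabla f\|_1W_1(f\mu,\mu)$.

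They raise three questions [2, Remark 1.4 and Section 4]. What is the optimal $\alpha$? Can the $W_1$ inequality be improved? Is there a unified proof for all $W_p$?

### New results

Put $\Lambda_N(u)=N(u^{1/N}-1)$ for $1\le N<\infty$, and $\Lambda_\infty(u)=\log u$. Define
$$\Psi(u)=\Psi_{p,N}(u)=\begin{cases}(u-1)^2,&0\le u\le2,\\ u^{1+1/p}\Lambda_N(u),&u>2.\end{cases}$$

**Theorem 1.** *There is an absolute constant $C$ such that, if $CD(0,N)$ holds with $N\in[1,\infty]$, then every density $f$ satisfies*
$$\|\Psi_{p,N}(f)\|_s\le C\,s\,\|\nabla f\|_q\,W_p(f\mu,\mu). \tag{3}$$

For $N=\infty$ this contains
$$\big\|\mathbf 1_{\{f>2\}}\,f\log^{p/(p+1)}f\big\|_{s(1+1/p)}^{1+1/p}\le Cs\,\|\nabla f\|_qW_p(f\mu,\mu).$$

- For $p=2$ we have $s\le2$. Thus **(2) holds with $\alpha=2/3$, for every $q\in[1,\infty]$, with an absolute constant.**
- For $p=1$, the inequality of [2] improves by a factor $\log^{1/2}f$.
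- For finite $N$ we have $\Lambda_N(u)\ge u^{1/N}/2$ when $u\ge2$. Thus (1) holds with a constant independent of $N$.

Unlike (1) and (2), inequality (3) also controls the bounded part of $f$: its left side vanishes only if $f=1$.

**Theorem 2 (optimality).** *Let $(M,\mu)$ be the standard Gaussian line if $N=\infty$, and the flat torus $\mathbb R^N/\mathbb Z^N$ if $N$ is a positive integer. Fix $p,q$.*

*(i) Let $\Theta:[0,\infty)\to[0,\infty)$ be nonincreasing on $[0,1]$ and nondecreasing on $[1,\infty)$. If $\|\Theta(f)\|_s\le\|\nabla f\|_qW_p(f\mu,\mu)$ for all smooth densities, then $\Theta$ is bounded by a constant multiple of $\Psi_{p,N}$.*

*(ii) On the Gaussian line, the best constant in (3) is at least $cs$, where $c>0$ is absolute.*

The numerical value of the best constant is not determined here.

**Theorem 3 (negative curvature).** *Assume $CD(-\varrho,\infty)$ with $\varrho>0$, and a logarithmic Sobolev inequality with constant $\lambda_{\rm LS}>0$. Then (3) holds with $N=\infty$ and $C=C(\varrho,\lambda_{\rm LS})$.*

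Under these hypotheses, [2, Section 5] gives a weak-type version of (2) with $\alpha=1/3$ and $1<q\le2$.

### Method

The proofs in [2, 8] use the heat semigroup and Harnack inequalities. We use displacement interpolation instead. Under $CD(0,\infty)$, a density bounded by $1$ that is transported to one bounded by $1/u$ is already bounded by $1/2$ at time $1/\log u$. This produces the full logarithm.

Estimating test functions through density bounds along Wasserstein geodesics is an idea of Loeper [9] and Peyre [11], and a logarithmic mean already appears in [11]. See also Rajala [12]. Lemma 4 below is in the spirit of E. Milman's derivation of isoperimetry from concentration [10]. The use of a separate length scale for each level of a function, in Section 5, comes from [6, 3].

## 2. Standard tools

Primes on exponents denote Hölder conjugates, and $x^0=1$. The marginals of a measure $\xi$ on $M\times M$ are $\xi_1$ and $\xi_2$. For closed $E\subset M$, put $E^\ell=\{x:d(x,E)\le\ell\}$, with $d(x,\emptyset)=\infty$.

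**Displacement interpolation** ([4, 5]; [15, Chapters 7–14]). Let $\rho_0\mu$ and $\rho_1\mu$ have equal mass, compact supports and bounded densities. There is a measure $\Pi$ on constant-speed minimizing geodesics $\gamma:[0,1]\to M$, which we call their *geodesic plan*, with the following properties.

The law of $(\gamma_0,\gamma_1)$ is an optimal coupling for the cost $d^2$. The law of $\gamma_t$ has the form $\rho_t\mu$. Write $|\gamma|=d(\gamma_0,\gamma_1)$. For each $t$ and $\Pi$-a.e. $\gamma$,
$$\rho_t(\gamma_t)^{-1/N}\ge(1-t)\rho_0(\gamma_0)^{-1/N}+t\rho_1(\gamma_1)^{-1/N}\quad\text{under } CD(0,N),\ N<\infty, \tag{4}$$
$$\rho_t(\gamma_t)\le\rho_0(\gamma_0)^{1-t}\rho_1(\gamma_1)^t\,e^{\varrho t(1-t)|\gamma|^2/2}\quad\text{under } CD(-\varrho,\infty). \tag{5}$$
In particular, $CD(0,N)$ implies (5) with $\varrho=0$. By the definition of $\rho_t$, every Borel $h\ge0$ satisfies
$$\int\frac{h(\gamma_t)}{\rho_t(\gamma_t)}\,d\Pi\le\int h\,d\mu. \tag{6}$$
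For $v\in W^{1,1}_{\rm loc}$ and $\tau\in(0,1]$ we have
$$|v(\gamma_0)-v(\gamma_\tau)|\le|\gamma|\int_0^\tau|\nabla v|(\gamma_t)\,dt\quad\Pi\text{-a.e.} \tag{7}$$
This is clear for smooth $v$. It extends by approximation, because the $\rho_t$ are uniformly bounded and supported in one compact set.

**Strassen's theorem** ([13]; [14, Theorem 1.27]). For finite Borel measures $\nu_1,\nu_2$ and $\ell>0$,
$$\inf_{E\text{ closed}}\big\{\nu_1(M\setminus E)+\nu_2(E^\ell)\big\}=\sup\big\{\xi(M\times M):\ \xi_1\le\nu_1,\ \xi_2\le\nu_2,\ d\le\ell\ \ \xi\text{-a.e.}\big\}. \tag{8}$$
This is usually stated for equal masses. The general case follows by adding to each side an isolated atom that cannot be matched.

**Coarea.** The perimeter $P(A)$ is the infimum of $\liminf\int|\nabla h_n|\,d\mu$ over locally Lipschitz $h_n\to\mathbf 1_A$ in $L^1(\mu)$. For integrable $v\in W^{1,1}_{\rm loc}$ and Borel $\omega\ge0$,
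$$\int_{\mathbb R}\omega(u)P(\{v>u\})\,du\le\int\omega(v)|\nabla v|\,d\mu. \tag{9}$$

## 3. Two geometric lemmas

In Sections 3–5 we assume $CD(0,N)$. Curvature enters only through the next two lemmas.

**Lemma 4.** *Let $u\ge3$ and let $A$ have finite perimeter. Let $\xi$ satisfy $\xi_1=\mathbf 1_A\mu$, $\xi_2\le\mu/u$ and $T:=\|d\|_{L^1(\xi)}<\infty$. Then*
$$\Lambda_N(u)\,\mu(A)^2\le32\,P(A)\,T.$$

*Proof.* Put $a=\mu(A)$ and $\Lambda=\Lambda_N(u)\ge\log3>1$. Fix $R,\delta>0$. By Markov's inequality, we can restrict $\xi$ to a compact subset of $\{d\le R\}$ while keeping mass at least $a-T/R-\delta$.

Let $\Pi$ be the geodesic plan between the marginals of this restriction. By optimality, $\int|\gamma|^2d\Pi\le RT$. Hence the restriction $\Pi'$ of $\Pi$ to $\{|\gamma|\le R\}$ has mass at least $a-2T/R-\delta$.

We have $\rho_0\le\mathbf 1_A$ and $\rho_1\le1/u$. By (4) or (5), $\rho_t\le(1+t\Lambda/N)^{-N}$ or $\rho_t\le e^{-t\Lambda}$, respectively. In both cases
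$$\rho_t\le(1+t\Lambda)^{-1}.$$
Set $\tau=1/\Lambda$. Then $\rho_t\le1$ for all $t$, and $\rho_\tau\le1/2$. By (7), every bounded locally Lipschitz $h$ satisfies
$$\int\big(h(\gamma_0)-h(\gamma_\tau)\big)\,d\Pi'\le\frac R\Lambda\int|\nabla h|\,d\mu.$$
Let $h\to\mathbf 1_A$ along a sequence realizing $P(A)$. Almost all geodesics start in $A$, whereas $\Pi'(\gamma_\tau\in A)\le a/2$. Letting $\delta\to0$, we obtain
$$\frac a2\le\frac{2T}R+\frac{R\,P(A)}\Lambda .$$
Optimizing in $R$ proves the lemma. ∎

**Lemma 5.** *For bounded $v\in W^{1,1}_{\rm loc}$ and $\ell>0$,*
$$\inf_{E\text{ closed}}\Big\{\int_{M\setminus E}v_+\,d\mu+\int_{E^\ell}v_-\,d\mu\Big\}\le\ell\int|\nabla v|\,d\mu.$$

*Proof.* Let $\xi$ be compactly supported in $\{d\le\ell\}$, with $\xi_1\le v_+\mu$, $\xi_2\le v_-\mu$ and mass $b>0$. By (8) and inner regularity, it suffices to show that $b\le\ell\int|\nabla v|\,d\mu$.

Let $\Pi$ be the geodesic plan between $\xi_1$ and $\xi_2$. Almost everywhere,
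$$v(\gamma_0)\ge\rho_0(\gamma_0)>0,\qquad -v(\gamma_1)\ge\rho_1(\gamma_1)>0.$$
So (5) gives $\rho_t(\gamma_t)\le v(\gamma_0)-v(\gamma_1)$. By (7) and (6),
$$\int\frac{d\Pi}{|\gamma|}\le\int_0^1\!\!\int\frac{|\nabla v|(\gamma_t)}{v(\gamma_0)-v(\gamma_1)}\,d\Pi\,dt\le\int|\nabla v|\,d\mu.$$
By optimality, $\int|\gamma|^2d\Pi\le\ell^2b$. Jensen's inequality for $z\mapsto z^{-1/2}$ then gives $\int|\gamma|^{-1}d\Pi\ge b/\ell$. ∎

## 4. Large values of the density

To prove Theorem 1, we may fix a density $f$ with $\|\nabla f\|_q<\infty$ and a coupling $\pi$ with
$$\pi_1=f\mu,\qquad\pi_2=\mu,\qquad W:=\|d\|_{L^p(\pi)}<\infty.$$
Write $\Lambda=\Lambda_N$. Define $G(u)=0$ for $u\le3$, and
$$G(u)=(u-3)^2u^{1/p-1}\Lambda(u)\quad\text{for }u>3.$$

**Proposition 6.** $\ \|G(f)\|_s\le1024\,s\,\|\nabla f\|_q\,W.$

*Proof.* Disintegrate $\pi(dx,dy)=f(x)\mu(dx)\pi_x(dy)$. Put $D(x)=\int d(x,y)\,\pi_x(dy)$ where $f(x)>0$, and $D=0$ elsewhere. Jensen's inequality gives $\|f^{1/p}D\|_p\le W$.

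For $u>3$, the measure $\mathbf 1_{\{f(x)>u\}}f(x)^{-1}\pi(dx,dy)$ has first marginal $\mathbf 1_{\{f>u\}}\mu$ and second marginal at most $\mu/u$. By Lemma 4, for a.e. $u>3$,
$$\Lambda(u)\,\mu(f>u)^2\le32\,P(\{f>u\})\int_{\{f>u\}}D\,d\mu. \tag{10}$$

On $(3,\infty)$ define
$$\omega_1=G^{s/q'},\qquad\omega_2=s^2G^{s/p'-1}\frac{(G')^2}\Lambda,\qquad F(u)=u^{1/p}G(u)^{s/p'}.$$
Since $s/p'+s/q'=2s-1$, we have $\Lambda\omega_1\omega_2=((G^s)')^2$. We claim that
$$\omega_2\le32\,s\,F'. \tag{11}$$
Indeed, $0<u\Lambda'/\Lambda=1/\Lambda+1/N\le2$, so $0<G'/G\le4/(u-3)$. Hence
$$\frac{(G')^2}{G\Lambda}\le16u^{1/p-1},\qquad\frac{G'}\Lambda\le4u^{1/p}.$$
It follows that
$$F'=\frac1pu^{1/p-1}G^{s/p'}+\frac s{p'}u^{1/p}G^{s/p'-1}G'\ge\Big(\frac1p+\frac s{p'}\Big)\frac{\omega_2}{16s^2}.$$
The bracket is at least $s/2$. For $s\le2$ this holds because it is a convex combination of $1$ and $s$. For $s>2$ it holds because $p\ge s>2$. This proves (11).

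Fix $L>3$ and put
$$I=\int G(\min(f,L))^s\,d\mu=\int_3^L(G^s)'(u)\,\mu(f>u)\,du<\infty.$$
By (10) and the Cauchy–Schwarz inequality,
$$I^2\le32\Big(\int_3^L\omega_1(u)P(\{f>u\})\,du\Big)\Big(\int_3^L\omega_2(u)\int_{\{f>u\}}D\,d\mu\,du\Big).$$
By (9) and Hölder's inequality, the first bracket is at most $I^{1/q'}\|\nabla f\|_q$. By Fubini's theorem, (11) and Hölder's inequality, the second is at most
$$32s\int_{\{f>3\}}F(\min(f,L))\,D\,d\mu\le32s\,I^{1/p'}W.$$
Since $2-1/p'-1/q'=1/s$, we get $I^{1/s}\le1024s\|\nabla f\|_qW$. Let $L\to\infty$. ∎

Proposition 6 already proves (2) with $\alpha=2/3$. The next section removes the truncation.

## 5. Bounded values, and the proof of Theorem 1

Put $m=2s\ge1$, so that $m/p+m/q=2$.

**Proposition 7.** *Let $w\in W^{1,1}_{\rm loc}$ be bounded with $\|\nabla w\|_q<\infty$, and let $\sigma\in L^m(\mu)$. Let $\xi$ satisfy $\|d\|_{L^p(\xi)}<\infty$ and*
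$$\xi_1\le B\mu,\qquad\xi_2\le B\mu,\qquad\xi_1-\xi_2=(w+\sigma)\mu.$$
*Then, with an absolute constant $C$,*
$$\|w\|_m^2\le Cm\,\|\nabla w\|_q\,B^{1/p'}\|d\|_{L^p(\xi)}+C\|\sigma\|_m^2.$$

*Proof.* The assertion is invariant under multiplying $w,\sigma,\xi,B$ by one positive number. It is also invariant under changing the signs of $w,\sigma$ and transposing $\xi$. So we may assume
$$\|w\|_m=1,\qquad\int w_+^m\,d\mu\ge\tfrac12.$$
Fix $\Gamma>\|\nabla w\|_q$ and put $\ell=(768\,m\Gamma)^{-1}$.

*Step 1: reduction to a test function.* We will construct bounded functions $\varphi,H\ge0$ such that
$$\varphi\le H^{1/m'},\qquad\varphi(x)-\varphi(y)\le\ell^{-1}H(x)^{1/p'}d(x,y)\quad\text{for all }x,y, \tag{12}$$
$$\int H\,d\mu\le3,\qquad\int\varphi w\,d\mu\ge\frac1{32}. \tag{13}$$
Given these, Hölder's inequality yields
$$\frac1{32}\le\int\big(\varphi(x)-\varphi(y)\big)\,d\xi-\int\varphi\sigma\,d\mu\le\frac3\ell B^{1/p'}\|d\|_{L^p(\xi)}+3\|\sigma\|_m.$$
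One of the last two terms is at least $1/64$. The proposition follows on letting $\Gamma\downarrow\|\nabla w\|_q$.

If $m=1$, then $p=q=1$. Lemma 5 gives a closed set $E$ with $\int_{M\setminus E}w_+\,d\mu+\int_{E^\ell}w_-\,d\mu\le\ell\Gamma$. Take $H=1$ and $\varphi=(1-d(\cdot,E)/\ell)_+$. Then $\int\varphi w\,d\mu\ge1/2-\ell\Gamma$, so (12) and (13) hold. From now on let $m>1$.

*Step 2: construction.* For $k\in\mathbb Z$ put
$$\lambda_k=2^{k/(m-1)},\qquad\ell_k=\ell\lambda_k^{1-m/q},\qquad A_k=\{\lambda_{k+1}\le w<\lambda_{k+2}\}.$$
Then
$$2^k=\lambda_k^{m-1},\qquad2^k\ell_k=\ell\lambda_k^{m/q'},\qquad2^k/\ell_k=\ell^{-1}\lambda_k^{m/p'}. \tag{14}$$
Choose a finite set $J\subset\mathbb Z$ with $\sum_{k\in J}\int_{A_k}w^m\,d\mu\ge3/8$. All sums and maxima below are over $k\in J$. Define
$$v_k=4m\,\operatorname{sgn}(w)\big(\min(|w|,\lambda_{k+5})-\lambda_k\big)_+-\lambda_k.$$
These functions have three properties:

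- (a) $v_k\ge w$ on $A_k$.
- (b) $(v_k)_-\ge\lambda_k$ on $\{w\le\lambda_k\}$.
- (c) $(v_k)_-\ge w_-$ on $\{w_-\le\lambda_{k+5}\}$.

Properties (b) and (c) are immediate. For (a), note that $\lambda_k\le2^{-1/m}w\le(1-\frac1{2m})w$ on $A_k$, so $v_k\ge2w-\lambda_k\ge w$ there.

We have $|\nabla v_k|\le4m|\nabla w|\mathbf 1_{\{\lambda_k\le|w|\le\lambda_{k+5}\}}$. At each point, at most six of these indicators are nonzero. By (14) and Hölder's inequality,
$$\sum_k2^k\ell_k\int|\nabla v_k|\,d\mu\le24m\ell\int|w|^{m/q'}|\nabla w|\,d\mu<24m\ell\Gamma=\frac1{32}.$$
Lemma 5 therefore gives closed sets $E_k$ such that, with $S_k=E_k^{\ell_k}$,
$$e_+:=\sum_k2^k\int_{M\setminus E_k}(v_k)_+\,d\mu\quad\text{and}\quad e_-:=\sum_k2^k\int_{S_k}(v_k)_-\,d\mu$$
satisfy $e_++e_-\le1/32$. Set
$$\varphi=\max_k\,2^k\big(1-d(\cdot,E_k)/\ell_k\big)_+,\qquad H=\max_k\,\lambda_k^m\mathbf 1_{S_k}.$$

*Step 3: verification.* If $\varphi(x)=0$, then (12) is trivial at $x$. Otherwise let $k$ attain the maximum defining $\varphi(x)$. Then $x\in S_k$, $\varphi(x)\le2^k$, and $\varphi(x)-\varphi(y)\le2^k\ell_k^{-1}d(x,y)$. So (12) follows from (14).

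By (b), and since $\lambda_{k+1}^m\ge2\lambda_k^m$,
$$\int H\,d\mu\le\sum_k\lambda_k^m\,\mu(w>\lambda_k)+e_-\le2\int w_+^m\,d\mu+e_-\le3.$$
The sets $A_k$ are disjoint, and $2^k\ge w^{m-1}/4$ on $A_k$. By (a),
$$\int\varphi w_+\,d\mu\ge\sum_k2^k\int_{A_k\cap E_k}w\,d\mu\ge\frac3{32}-e_+.$$
Finally, $\sum_k2^k\mathbf 1_{\{w_->\lambda_{k+5}\}}\le w_-^{m-1}/16$. By (c),
$$\int\varphi w_-\,d\mu\le\sum_k2^k\int_{S_k}w_-\,d\mu\le e_-+\frac1{16}\int w_-^m\,d\mu\le e_-+\frac1{32}.$$
Subtracting gives $\int\varphi w\,d\mu\ge1/32$, which completes (13). ∎

**Proof of Theorem 1.** With $f,\pi,W$ as in Section 4, put
$$w=\min(f,6)-1,\qquad\xi(dx,dy)=\frac{\min(f(x),6)}{f(x)}\,\pi(dx,dy).$$
Then $\xi_1=(1+w)\mu\le6\mu$ and $\xi\le\pi$. Hence $\xi_2=(1-\sigma)\mu$, where $0\le\sigma\le1$ and $\int\sigma\,d\mu=\int(f-6)_+\,d\mu$.

For $u\ge6$ we have $4G(u)\ge\Psi(u)\ge u^{1+1/p}\ge u^{1/s}$. Therefore
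$$\|\sigma\|_m^2\le\Big(\int(f-6)_+\,d\mu\Big)^{1/s}\le4\|G(f)\|_s.$$
Propositions 6 and 7, with $B=6$, now give
$$\|w^2\|_s=\|w\|_m^2\le Cs\|\nabla f\|_qW.$$

For $2<u\le6$ we have $\Psi(u)\le u^2(u-1)\le8(u-1)^2$. Thus $\Psi(f)\le8w^2+4G(f)$ everywhere. Since $s\ge1/2$, the quasi-triangle inequality in $L^s$ holds with constant $2$, and
$$\|\Psi(f)\|_s\le16\|w^2\|_s+8\|G(f)\|_s\le C's\|\nabla f\|_qW.$$
Take the infimum over $\pi$. ∎

## 6. Proof of Theorem 2

Here $\lesssim$ and $\asymp$ allow constants depending on $p,q,N$.

**Values near $1$.** Let $Z$ be a smooth vector field with $|Z|\le1$, and suppose $g=-e^V\operatorname{div}(e^{-V}Z)$ is bounded. Let $0<\varepsilon<1/\|g\|_\infty$. By the continuity equation, the flow of $\varepsilon Z/(1+t\varepsilon g)$ for $0\le t\le1$ carries $\mu$ to $(1+\varepsilon g)\mu$. Hence
$$W_p\big((1+\varepsilon g)\mu,\mu\big)\le\frac\varepsilon{1-\varepsilon\|g\|_\infty}. \tag{15}$$

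On the torus this applies to $g=\sin2\pi x_1$. On the Gaussian line it applies to $g_R=R\tanh(x/R)$, with
$$Z(x)=e^{x^2/2}\int_x^\infty g_R(y)e^{-y^2/2}\,dy.$$
Indeed, $Z$ is even and $0\le g_R(y)\le y$ for $y\ge0$, so $0\le Z\le1$.

Test the hypothesis of (i) with $f=1+\varepsilon g$, where $g=\sin2\pi x_1$ or $g=g_1$. Both sets $\{\pm g\ge1/2\}$ have positive measure, so
$$\Theta(1\pm\varepsilon/2)\lesssim\varepsilon^2\qquad(0\le\varepsilon\le1/2). \tag{16}$$

For (ii), test (3) with $f=1+\varepsilon g_R$, and use $|g_R'|\le1$ and (15). Let $\varepsilon\to0$ and then $R\to\infty$. The best constant is at least $\|x\|_{2s}^2$. This is at least $cs$ by the Gaussian moment formula and Stirling's formula.

**Large values on the torus.** For large $u$, take a rescaled smooth bump $f$ of mass $1$, radius $\asymp u^{-1/N}$, and with a plateau of height $u$. Then
$$\mu(f\ge u)\asymp1/u,\qquad\|\nabla f\|_q\lesssim u^{1+1/N-1/q},\qquad W_p(f\mu,\mu)\le\sqrt N.$$
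Hence $\Theta(u)\lesssim u^{1+1/p+1/N}\lesssim\Psi(u)$.

**Large values on the Gaussian line.** Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For large real $k$ put
$$f(x)=\tfrac12+\big(u-\tfrac12\big)\chi\big(k(x-k)\big),$$
where $u=u(k)$ is chosen so that $\nu=f\mu$ has mass $1$.

Both $\mu(x>k)$ and $\mu(x>k+1/k)$ are comparable to $k^{-1}e^{-k^2/2}$. Therefore
$$u\asymp ke^{k^2/2},\qquad\mu(f\ge u)\asymp1/u,\qquad\|f'\|_q\lesssim k\,u^{1-1/q}.$$
The function $u(k)$ is continuous, so it takes all large values.

We claim that, for large $k$ and all $x$,
$$\nu((-\infty,x])\le\mu((-\infty,x])\le\nu((-\infty,x+2k]). \tag{17}$$
The first inequality holds because $f$ is nondecreasing. For $x\le-2$, the second follows from
$$\nu((-\infty,x+1])\ge\tfrac12\mu((-\infty,x+1])\ge\tfrac12e^{3/2}\mu((-\infty,x]).$$
For $x\ge-2$, it follows from
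$$\nu((x+2k,\infty))\le u\,e^{4k-2k^2}\mu((x,\infty))\le\mu((x,\infty)).$$

By (17), the monotone coupling moves points by at most $2k$, so $W_p(\nu,\mu)\le2k$. Consequently
$$\Theta(u)\lesssim u^{1/s}\,k^2u^{1-1/q}\asymp u^{1+1/p}\log u=\Psi(u).$$

In both models, then, $\Theta/\Psi$ is bounded for large $u$, and by (16) it is bounded near $1$. On the remaining bounded set, $\Theta$ is bounded by monotonicity and $\Psi$ is bounded away from zero. This proves (i). ∎

## 7. Proof of Theorem 3

By results of Bakry and Ledoux [1, Section 4] and Ledoux [7, Section 5], the hypotheses imply a Gaussian isoperimetric inequality: for some $\kappa=\kappa(\varrho,\lambda_{\rm LS})>0$,
$$P(A)\ge\kappa\,\mu(A)\sqrt{\log(1/\mu(A))}\quad\text{whenever }0<\mu(A)\le\tfrac12. \tag{18}$$
It suffices to prove Lemmas 4 and 5, for $N=\infty$, with their right sides multiplied by a constant $K=K(\varrho,\kappa)\ge1$. Sections 4 and 5 then apply, with $\ell=(768Km\Gamma)^{-1}$ in Proposition 7.

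*Lemma 4.* We may assume $a=\mu(A)>0$, which forces $T>0$. Since $\xi_2\le\mu/u$, we have $a\le1/u$. With $\Lambda=\log u$, (18) gives $P(A)\ge\kappa a\sqrt\Lambda$. Put $R=16T/a$.

If $\varrho R^2>\Lambda$, then $P(A)T\ge\kappa a^2\Lambda/(16\sqrt\varrho)$, as required.

Otherwise, (5) gives $\rho_t(\gamma_t)\le e^{-t\Lambda/2}$ on $\{|\gamma|\le R\}$. By (6), the law of $\gamma_t$ under $\Pi'$ is at most $e^{-t\Lambda/2}\mu$. The proof of Lemma 4 then gives
$$\frac a4\le a-\frac{2T}R-e^{-1/2}a\le\frac{R\,P(A)}\Lambda.$$
Hence $\Lambda a^2\le64P(A)T$.

*Lemma 5.* Suppose first that $\varrho\ell^2\le1$. In the proof of Lemma 5, the geodesics with $|\gamma|\le2\ell$ carry mass at least $3b/4$. On them, (5) gives $\rho_t(\gamma_t)\le e^{1/2}(v(\gamma_0)-v(\gamma_1))$. Integrating over these geodesics only, we obtain
$$\frac{3b}{8\ell}\le e^{1/2}\int|\nabla v|\,d\mu.$$

Now suppose that $\varrho\ell^2>1$. One of the sets $\{v>0\}$ and $\{v<0\}$ has measure at most $1/2$. By (9) and (18),
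$$\min\Big(\int v_+\,d\mu,\int v_-\,d\mu\Big)\le\frac1{\kappa\sqrt{\log2}}\int|\nabla v|\,d\mu\le\frac{\ell\sqrt\varrho}{\kappa\sqrt{\log2}}\int|\nabla v|\,d\mu.$$
Take $E=\emptyset$ or $E=M$ accordingly. ∎
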